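\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{Even analytic discs and the wedge removability of metrically thin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{demo}{\noindent{\em Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dinh and Sarkis on the wedge
removability of closed sets whose Hausdorff measure vanishes in
codimension two. We fill the wedge with the centres of even analytic
discs. One explicit formula then shows that a boundary point of such a
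disc can be moved in every direction while the centre stays fixed.
\end{abstract}

\section{Introduction}

\noindent{\it 1.1 Generic submanifolds and the Levi form -}
Let $M$ be a real submanifold of codimension $d$ of an open subset of
$\CC^n$. It is {\it generic} if $T_pM+iT_pM=\CC^n$ for all $p\in M$.
Take a point $p_0\in M$ as the origin and put
$$T=T_0M,\qquad H=T\cap iT,\qquad N=T^\perp .$$
Near $0$, $M$ is a graph over $T$; we use $T$ as a chart of $M$, with its
Lebesgue measure. Each point $z$ near $0$ has a unique decomposition
$$z=\pi(z)+\rho(z),\qquad \pi(z)\in M,\quad \rho(z)\in N,$$
where $\pi$ and $\rho$ are as smooth as $M$. Thus $M=\{\rho=0\}$, and
$d\rho_0$ is the orthogonal projection onto $N$. The {\it Levi form} of
$M$ at $p_0$ is
$$\cL:H\to N,\qquad
\cL(w)=-\sum_{j,k=1}^n
\frac{\partial^2\rho}{\partial z_j\partial\bar z_k}(0)\,w_j\bar w_k .$$

\medskip\noindent{\it 1.2 CR functions and wedges -}
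A {\it CR function} is a locally integrable function that satisfies the
tangential Cauchy--Riemann equations in the sense of distributions. A
{\it wedge of edge $M$ at $p_0$} is a set $\cW=\omega+C$, where $\omega$
is an open neighborhood of $p_0$ in $M$ and $C\subset N$ is a nonempty
truncated open cone. Let $K\subset M$ be closed. A CR function $f$ on
$M\setminus K$ {\it extends holomorphically to $\cW$} if there is a
holomorphic function $F$ on $\cW$ with boundary value $f$ on
$\omega\setminus K$. By this we mean that $F(\cdot+\eta)\to f$ in
$L^1_{loc}(\omega\setminus K)$ as $\eta\to0$ in $C$, the convergence
being locally uniform if $f$ is continuous.

The only result on CR functions that we use is the {\it approximation
theorem} of Baouendi and Treves \cite{BT} (see \cite[Part III]{MP3} for
the $L^1$ version): {\it if $f$ is CR on a generic submanifold of class
$C^3$, every point has a neighborhood on which $f$ is a limit of
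holomorphic polynomials in $L^1$, and a uniform limit if $f$ is
continuous.}

\medskip\noindent{\it 1.3 Wedge removable sets -}
The study of removable singularities of CR functions owes much to
J\"oricke \cite{J1}. For hypersurfaces, sets of null measure in
codimension two were treated by Chirka and Stout \cite{CS}. In arbitrary
codimension, Dinh and Sarkis \cite{DS} obtained the following result and
applied it to CR-meromorphic functions.

\medskip\noindent{\bf Main theorem.}
{\it Let $M$ be a generic submanifold of class $C^4$ and of dimension
$2n-d$ in an open subset of $\CC^n$, with $1\le d\le n-1$. Assume that
the image of the Levi form at $p_0\in M$ has a convex hull with nonempty
interior. Then there is a wedge $\cW$ of edge $M$ at $p_0$ with the
following property. For each closed set $K\subset M$ with
$\cH^{2n-d-2}(K)=0$, all CR functions on $M\setminus K$ extend
holomorphically to $\cW$.}

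\medskip\noindent
The case $K=\emptyset$ is due to Airapetyan--Henkin \cite{AH} and
Boggess--Polking \cite{BP}. Merker and Porten proved wedge removability
when $M$ and $M\setminus K$ are only globally minimal, for real analytic
$M$ in \cite{MP1} and for $M$ of class $C^{2,\alpha}$ in \cite{MP2}. The
latter proof works at a well chosen point of a minimal non-removable set.
It deforms $M$, and deforms discs by methods of Tumanov and Globevnik. We
do not treat that more general setting.

\medskip\noindent{\it 1.4 The method -}
We keep the plan of \cite{DS}. One looks for a family of attached discs
with a given centre in which each boundary point moves freely in $M$. The
discs of the family that avoid $K$ then form a dense connected set, and
the extension is the mean value of $f$ on their boundaries.

The difficulty is to find this family. In \cite{DS} it comes from a rank
computation on quadrics, with polynomials of uncontrolled degree, and is
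carried over to $M$ by normal forms and perturbation. We observe that the
rank condition is automatic when the discs that fill the wedge are
{\it even} (Proposition 1). This holds on $M$ itself and at every point
of the wedge, so no exceptional set is left to be foliated and removed.
The CR continuity principle, which \cite{DS} quotes from \cite{M}, is
replaced by a translation and the identity theorem.

Lemma 1 is Bishop's construction \cite{Bi}, in the Banach manifold form
of \cite{BRT}. The discs of Lemma 2 are those of \cite{BP} with $\zeta^2$
in place of $\zeta$. Lemmas 3, 4 and 5 are versions of standard facts;
for the point of view of Lemma 5, compare \cite{J2}. All five are proved
below. The formula of Proposition 1 linearizes the curve
$\zeta\mapsto B_{z+\zeta v}(\zeta)$, which is of the kind used by
Poletsky \cite{P}. Multiplication by rational functions that are real on
the circle is also a known device in the study of evaluation maps
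\cite{T}. We know of no earlier statement of the proposition itself.

\section{Bishop's equation}

Let $\sigma$ be the normalized length on the unit circle $S^1$. We work
in the Sobolev algebra $W^{2,2}(S^1)\subset C^1(S^1)$, on which the
Hilbert transform is bounded. Composition with a map of class $C^{k+2}$
is an operator of class $C^k$ on this algebra: for $k=0$ use the chain
rule, and for larger $k$ use Taylor's formula.

A {\it disc} is a holomorphic map $A$ from the unit disc to $\CC^n$ with
boundary values in $W^{2,2}$. Its {\it centre} is $A(0)$, its
{\it boundary} is $A(S^1)$, and it is {\it attached} to $M$ if
$A(S^1)\subset M$. It is {\it even} if $A(-\zeta)=A(\zeta)$. Points of
$\CC^n$ are identified with constant discs. Let $E$ be the complex Banach
space of the discs $A$ whose orthogonal projection $A_H$ on $H$ is a
polynomial of degree at most $2d+1$. Let $\cP\subset E$ be the space of
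those $H$-valued polynomials that vanish at $0$.

\begin{lemma}
The discs of $E$ that are close to $0$ and attached to $M$ form a finite
dimensional submanifold $\cA$ of $E$, with
\begin{equation}\label{tangent}
T_A\cA=\{X\in E:\ X(\zeta)\in T_{A(\zeta)}M\ \text{ for all }\zeta\in S^1\}.
\end{equation}
It has a $C^2$ parametrization $(p,P)\mapsto A_{p,P}$ by a neighborhood
of $(0,0)$ in $M\times\cP$, such that
$$\pi(A_{p,P}(0))=p,\qquad A_{p,0}=p,\qquad A_{0,P}=P+o(\|P\|).$$
If $P$ is even, so is $A_{p,P}$.
\end{lemma}

\begin{demo}
Consider, near $0\in E$, the $C^2$ map
$$A\longmapsto\big(\rho\circ A|_{S^1},\ \pi(A(0)),\ A_H-A_H(0)\big)
\in W^{2,2}(S^1,N)\times M\times\cP .$$
Its differential at $0$ is
$X\mapsto(X_N|_{S^1},\,X_T(0),\,X_H-X_H(0))$, where subscripts denote
orthogonal projections. As $M$ is generic, we can write
$\CC^n=\CC^d\times H$ with $T=\RR^d\times H$, and $X=(Z,X_H)$.
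Prescribing $X_N$ on $S^1$ amounts to prescribing ${\rm Im}\,Z$ there. So
the first and third components can be given arbitrarily, and they
determine $X$ up to a constant in $T$, which the second one fixes. Hence
our map is a local diffeomorphism.

Let $A_{p,P}$ be the preimage of $(0,p,P)$. The space (\ref{tangent}) is
the kernel of the differential of the first component. The map sends the
constant $p$ to $(0,p,0)$, and its differential at $0$ sends $P$ to
$(0,0,P)$. This gives the three identities. If $P$ is even, the discs
$A_{p,P}(\zeta)$ and $A_{p,P}(-\zeta)$ have the same image under the map,
so they are equal.
\end{demo}

\section{Even discs}

The next lemma is the only place where the Levi form is used.

\begin{lemma}
There are a wedge $\cW_0=\omega_0+C_0$ and a $C^1$ map $z\mapsto B_z$
from $\cW_0$ to $\cA$ such that:
\begin{itemize}
\item[(i)] $B_z$ is even and $B_z(0)=z$;
\item[(ii)] $B_{p+\eta}\to p$ in $E$ as $\eta\to0$, uniformly in
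$p\in\omega_0$;
\item[(iii)] for $\eta\in C_0$ and $\zeta\in S^1$, the map
$p\mapsto B_{p+\eta}(\zeta)$ is a diffeomorphism of $\omega_0$ onto an
open subset of $M$, with Jacobian at least $1/2$.
\end{itemize}
\end{lemma}

\begin{demo}
By hypothesis there are $a_1,\dots,a_d\in H$ such that the vectors
$\cL(a_j)$ form a basis of $N$. For $t\in\RR^d$ near $(1,\dots,1)$ and
small $\lambda\in\RR$, put
$$P_t(\zeta)=\sum_{j=1}^d t_ja_j\zeta^{2j},\qquad A=A_{p,\lambda P_t}.$$
The disc $A$ is even, and it is constant for $\lambda=0$. So
$A=A(0)+\lambda u$, where $u\in E$ is a $C^1$ function of
$(p,\lambda,t)$, equal to $P_t$ at $(0,0,t)$. Expand the identity
$\rho(A(\zeta))=0$ around $A(0)$ by Taylor's formula and average over
$S^1$. Since $u$ has mean zero, the linear term drops out. We get
$\rho(A(0))=\lambda^2\Phi(p,\lambda,t)$, with the $C^1$ function
$$\Phi(p,\lambda,t)=-\int_{S^1}\int_0^1(1-r)\,
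d^2\rho_{A(0)+r\lambda u}(u,u)\,dr\,d\sigma .$$
On $H$, the form $-\frac12d^2\rho_0(w,w)$ is the sum of $\cL(w)$ and of
the real part of a holomorphic quadratic form. The monomials in $\zeta$
being orthonormal, it follows that
$$\Phi(0,0,t)=\sum_{j=1}^d t_j^2\,\cL(a_j).$$
Put $e=\sum_j\cL(a_j)$. By the implicit function theorem, the equation
$\Phi(p,\lambda,t)=\theta$ has a $C^1$ solution $t=t(p,\lambda,\theta)$
for $(p,\lambda,\theta)$ near $(0,0,e)$. The corresponding disc $A$ has
centre $p+\lambda^2\theta$.

Let $\omega_0$ be a small ball around $0$ in $M$, let $\delta>0$ be small,
and define
$$C_0=\{\lambda^2\theta:\ 0<\lambda<\delta,\ \theta\in N,\
|\theta|=|e|,\ |\theta-e|<\delta\},$$
$$B_{p+\lambda^2\theta}=A_{p,\,\lambda P_{t(p,\lambda,\theta)}} .$$
Then (i) holds. The right hand side is of class $C^1$ in
$(p,\lambda,\theta)$, also at $\lambda=0$, where it equals $p$. This
gives (ii). It also shows that the maps in (iii) are uniformly
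$C^1$-close to the identity of the ball $\omega_0$ when $\delta$ is
small, which gives (iii).
\end{demo}

We keep the vector $e$; note that $\eps e\in C_0$ for small $\eps>0$. The
following proposition is the main point of the paper.

\begin{prop}
Let $z\in\cW_0$, $\zeta_0\in S^1$ and $\xi\in T_{B_z(\zeta_0)}M$. There
is $Y\in T_{B_z}\cA$ with $Y(0)=0$ and $Y(\zeta_0)=\xi$.
\end{prop}

\begin{demo}
For $v\in\CC^n$, let $X_v\in T_{B_z}\cA$ be the derivative of
$z\mapsto B_z$ in the direction $v$. It depends $\RR$-linearly on $v$. By
(i), it is even and $X_v(0)=v$. Put
$$Y(\zeta)=\frac{\zeta+\zeta^{-1}}{2}\,X_v(\zeta)
+\frac{\zeta-\zeta^{-1}}{2i}\,X_{iv}(\zeta).$$
The residue of $Y$ at $0$ is $v/2-iv/(2i)=0$, so $Y$ is holomorphic.
Moreover $Y$ is odd, so $Y(0)=0$. The $H$-components of $X_v$ and
$X_{iv}$ are even, hence of degree at most $2d$, so $Y\in E$. On $S^1$,
$$Y(\zeta)=({\rm Re}\,\zeta)\,X_v(\zeta)+({\rm Im}\,\zeta)\,X_{iv}(\zeta)
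=X_{\zeta v}(\zeta)\in T_{B_z(\zeta)}M .$$
Thus $Y\in T_{B_z}\cA$ by (\ref{tangent}). By (iii), we have
$\xi=X_w(\zeta_0)$ for some $w$. Take $v=w/\zeta_0$.
\end{demo}

\section{The extension}

From now on $K\subset M$ is closed, $\cH^{2n-d-2}(K)=0$, and $f$ is a CR
function on $M\setminus K$. A disc of $\cA$ is called {\it good} if its
boundary does not meet $K$.

\begin{lemma}
Let $s\mapsto A^s$ be a $C^1$ map from an open ball
$\Lambda\subset\RR^k$ to $\cA$. Assume that $s\mapsto A^s(\zeta)$ is a
submersion into $M$ for each $\zeta\in S^1$. Then the set of $s$ for
which $A^s$ is good is open, dense and connected.
\end{lemma}

\begin{demo}
The preimage of $K$ under the $C^1$ submersion
$(s,\zeta)\mapsto A^s(\zeta)$ is, in local coordinates, the product of a
piece of $K$ and a cube of dimension $k+1-(2n-d)$. So it is
$\cH^{k-1}$-null. Its projection $\Sigma$ on $\Lambda$ is then
$\cH^{k-1}$-null too, and is closed in $\Lambda$ because $S^1$ is
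compact. If $s\in\Lambda\setminus\Sigma$, the radial projection from $s$
is Lipschitz on $\Sigma$, so almost every half-line from $s$ misses
$\Sigma$. Thus each component of the nonempty open set
$\Lambda\setminus\Sigma$ is dense in $\Lambda$, and there is only one.
\end{demo}

\begin{lemma}
There are open neighborhoods $V_p\subset\CC^n$ of the points
$p\in\omega_0\setminus K$ and a holomorphic function $g$ on
$\Omega=\cW_0\cap\bigcup_pV_p$ with boundary value $f$ on
$\omega_0\setminus K$. On each $\cW_0\cap V_p$, the function $g$ is a
locally uniform limit of polynomials.
\end{lemma}

\begin{demo}
By the approximation theorem, there are polynomials $Q_k\to f$ in
$L^1(\omega_p)$, for a neighborhood $\omega_p$ of $p$ in
$\omega_0\setminus K$. By (ii) we can choose
$V_p=\omega'+\{\eta\in N:|\eta|<\delta'\}$, with
$p\in\omega'\Subset\omega_p$, so that $B_z(S^1)\subset\omega_p$ for
$z\in\cW_0\cap V_p$. Put $g(z)=\int f\circ B_z\,d\sigma$; this formula
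does not depend on $p$. Since $Q_k(z)=\int Q_k\circ B_z\,d\sigma$,
Fubini's theorem and (iii) show that $g$ is defined almost everywhere and
that
\begin{equation}\label{L1}
\|(Q_k-g)(\cdot+\eta)\|_{L^1(\omega')}\le2\,\|Q_k-f\|_{L^1(\omega_p)}
\qquad(\eta\in C_0,\ |\eta|<\delta').
\end{equation}
So $Q_k\to g$ in $L^1(\cW_0\cap V_p)$. After a change on a null set, $g$
is therefore holomorphic and the convergence is locally uniform. By
continuity, (\ref{L1}) still holds for every $\eta$. Letting $\eta\to0$
and then $k\to\infty$, we get $g(\cdot+\eta)\to f$ in $L^1(\omega')$. If
$f$ is continuous, the same argument applies with sup norms.
\end{demo}

Let $\cU\subset E$ be the open set of discs that can be joined to a
constant disc by a path of discs with boundaries in $\Omega$. These discs
need not be attached to $M$. For $A\in\cU$, put
$$\mu(A)=\int_{S^1}g\circ A\,d\sigma .$$

\begin{lemma}
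Locally on $\cU$, $\mu(A)$ is a holomorphic function of the centre $A(0)$
alone.
\end{lemma}

\begin{demo}
The function $\mu$ is holomorphic on $\cU$. Near a constant disc,
$\mu(A)=g(A(0))$ by the mean value property. So if $X\in E$ and $X(0)=0$,
the holomorphic function $A\mapsto d\mu_A(X)$ vanishes near the constant
discs. By the identity theorem it vanishes on $\cU$. Hence, for $A$ near
a given $A_1\in\cU$, we have $\mu(A)=G(A(0))$ with
$G(z)=\mu(A_1-A_1(0)+z)$.
\end{demo}

\noindent{\it Proof of the main theorem.}
Let $\cA_0\subset\cA$ be the image of a small ball around $(0,0)$ under
the parametrization of Lemma 1. Since $A_{p,0}=p$, we may assume that the
discs of $\cA_0$ have their boundaries in $\omega_0$, and that
$A\mapsto A(\zeta)$ is a submersion from $\cA_0$ into $M$ for every
$\zeta\in S^1$. By (ii) there is a wedge $\cW=\omega+C\subset\cW_0$ such
that $B_z\in\cA_0$ for all $z\in\cW$. It depends neither on $K$ nor on
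$f$.

\smallskip\noindent{\it Step 1: translates of good discs.}
Let $A_1\in\cA_0$ be good. By Lemma 3 the good discs of $\cA_0$ form a
connected open set. It contains a constant disc, because $K$ has no
interior. So some compact, path connected set of good discs contains both
a constant disc and a neighborhood of $A_1$ in $\cA_0$. The boundaries of
these discs fill a compact set $L\subset\omega_0\setminus K$, and there
is $\eps_1>0$ such that $L+\eps e\subset\Omega$ for $0<\eps<\eps_1$.
Therefore
\begin{equation}\label{transl}
A+\eps e\in\cU\qquad\text{for $A\in\cA_0$ near $A_1$ and }0<\eps<\eps_1 .
\end{equation}

\smallskip\noindent{\it Step 2: definition of $F$.}
Fix $z_0\in\cW$. The map $A\mapsto A(0)$ has the section $z\mapsto B_z$,
so it is a submersion at $B_{z_0}$. We can thus parametrize a
neighborhood of $B_{z_0}$ in $\cA_0$ as $A^{z,s}$, with $(z,s)$ in a
product of balls $U\times\Lambda$ and $A^{z,s}(0)=z$. Proposition 1 says
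that, for each $\zeta\in S^1$, the map $s\mapsto A^{z,s}(\zeta)$ is a
submersion at the point $B_{z_0}$. As $S^1$ is compact, this remains true
on $U\times\Lambda$ after shrinking. By Lemma 3, {\it for every $z\in U$
the set of $s$ such that $A^{z,s}$ is good is dense and connected.}

Let $A^{z_1,s_1}$ be good. For $(z,s)$ in a small product of balls around
$(z_1,s_1)$ and for small $\eps>0$, the disc $A^{z-\eps e,s}+\eps e$
belongs to $\cU$ by (\ref{transl}), and its centre is $z$. By Lemma 5,
$$\mu(A^{z-\eps e,s}+\eps e)=G(z),$$
where $G$ is holomorphic and independent of $s$ and $\eps$. In particular
the limit
$$\mu_0(A)=\lim_{\eps\to0^+}\mu(A+\eps e)$$
exists for $A=A^{z,s}$, and equals $\lim G(z+\eps e)=G(z)$.

So, on the good discs of our chart, $\mu_0$ is locally a holomorphic
function of $z$ alone. For each $z$ the good values of $s$ form a
nonempty connected set. Hence there is one holomorphic function $F_U$ on
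the whole of $U$ such that $\mu_0(A^{z,s})=F_U(z)$ whenever $A^{z,s}$ is
good. For $z$ near $z_0$ the disc $B_z$ lies in the chart, and by density
$$F_U(z)=\lim\ \mu_0(A)\qquad
\text{as $A\to B_z$, with $A$ good and $A(0)=z$.}$$
The right hand side does not involve the chart. It therefore defines a
holomorphic function $F$ on $\cW$, and $F(z)=\mu_0(B_z)$ if $B_z$ is good.

\smallskip\noindent{\it Step 3: boundary values.}
Let $p\in\omega\setminus K$, and let $z\in\cW$ be close to $p$. By (ii),
$B_z$ is good, and for small $\eps>0$ the disc $B_z+\eps e$ has its
boundary and its centre in $\cW_0\cap V_p$. There $g$ is a locally
uniform limit of polynomials, so $\mu(B_z+\eps e)=g(z+\eps e)$. Letting
$\eps\to0$ gives $F(z)=g(z)$. By Lemma 4, $F$ has boundary value $f$ on
$\omega\setminus K$.\hfill$\Box$

\medskip\noindent{\it Remark.}
In \cite{MP2} the theorem is quoted for $M$ of class $C^3$. Our proof
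covers this case. The parametrization of Lemma 1 is then $C^1$, which
affects only the proof of Lemma 2. There $u$, $\partial_tu$ and
$\lambda\,\partial_pu$ are still continuous up to $\lambda=0$, where the
last one vanishes. By the integral formula, the same holds with $\Phi$ in
place of $u$. So $t(p,\lambda,\theta)$ is continuous, is of class $C^1$
for $\lambda\ne0$, and
$\lambda\,\partial_pt=-(\partial_t\Phi)^{-1}\lambda\,\partial_p\Phi$
tends uniformly to $0$ with $\lambda$. Properties (i)--(iii) follow as
before.

\end{document}
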